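# Charm lifetimes beyond fixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-order behaviour of the spectator corrections that govern the charmed-hadron lifetime hierarchy is determined. These corrections are now known to NNLO at dimension six and to NLO at dimension seven. In the large-$\beta_0$ approximation the dimension-six series is shown to have a renormalon at $u=1/2$ that no choice of the charm mass removes. Its residue, for weak exchange, annihilation and interference alike, is that of the pole mass times a single $2\times2$ colour matrix. The result gives a definition of the dimension-six coefficients and dimension-seven operators that is free of this singularity. The complete Borel transform of the semileptonic spectator coefficients is also obtained and confirms the residue. In a valence estimate the ambiguity of the unsubtracted series nearly cancels in the $D^+$–$D^0$ difference, but is comparable to the gap between the $\Omega_c^0$ and $\Lambda_c^+$ widths.

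## 1. The issue of higher orders in charm lifetimes

The widths of charmed hadrons differ mainly because the light valence quarks take part in the decay. In the heavy-quark expansion this is described by four-quark operators, which start at dimension six. Reviewing the E687 data in 1995, Malvezzi [1] reported the first complete hierarchy, with the $\Omega_c^0$ at its short end. Later measurements have changed the baryon pattern to

$$\tau(\Xi_c^0)<\tau(\Lambda_c^+)<\tau(\Omega_c^0)<\tau(\Xi_c^+).$$

The new position of the $\Omega_c^0$ is attributed to a large cancellation between dimension six and dimension seven [2,3]. This explanation presupposes that the two terms are separately defined. A perturbative series that diverges fast enough, however, has an ambiguity of relative order $\Lambda_{\rm QCD}/m_c$, which is the size of the second term. For the free-quark width this ambiguity disappears when the pole mass is replaced by a short-distance mass [4,5]. It is shown below that for spectator effects it survives, and the subtraction that removes it is constructed.

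The advance is theoretical; no new measurement is reported. The all-orders statements hold in the large-$\beta_0$ approximation and concern the connected diagrams, in which both light-quark legs end on weak vertices.

## 2. Calculations versus measurements

Table 1 compares the lifetimes of [1] with recent values. The experimental errors are now well below the theoretical ones.

**Table 1.** Charmed-hadron lifetimes (fs), with errors combined in quadrature.

| Hadron | E687 [1] | Belle II and LHCb [6] |
|---|---|---|
| $D^+$ | $1048\pm19$ | $1030.4\pm5.6$ |
| $D^0$ | $413\pm5$ | $410.5\pm1.4$ |
| $D_s^+$ | $475\pm21$ | $499.5\pm1.9$ |
| $\Lambda_c^+$ | $215\pm18$ | $203.5\pm2.2$ |
| $\Xi_c^+$ | $410^{+110}_{-80}$ | $456.8\pm5.5$ |
| $\Xi_c^0$ | $101^{+25}_{-18}$ | $152.0\pm2.0$ |
| $\Omega_c^0$ | $89^{+39}_{-34}$ | $274.5\pm12.4$ |

The progress of the calculations is summarised in table 2. All the earlier entries are of fixed order.

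**Table 2.** Calculations of the spectator coefficients.

| Dimension | Order | Year | Ref. |
|---|---|---|---|
| six | LO | 1980s, 1997 | [7] |
| six | NLO | 2002 | [8] |
| seven | LO | 2004, 2013 | [9] |
| six | NNLO, meson ratios | 2026 | [10] |
| seven | NLO | 2026 | [3] |
| six | leading renormalon, all channels | 2026 | this work |
| six | large-$\beta_0$ Borel transform, semileptonic | 2026 | this work |

Several ingredients come from earlier work. Bigi and Uraltsev [11] showed that the power singularities of gluon emission in weak annihilation cancel in the inclusive width. Chernyak [12] stressed the importance of the spectator momentum in the quark loop, and Pirjol and Uraltsev [13] discussed four-quark operators with a Wilsonian cutoff. The cancellation of renormalons against $1/m$ operators was established for heavy-quark currents by Neubert and Sachrajda [14]. The gluon-mass method is that of [5,15], and the subtraction follows the idea behind short-distance masses [16]. To our knowledge the renormalon of the spectator coefficients has not been calculated before.

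## 3. The perturbative scenario

Let $C_1$ and $C_2$ multiply $(\bar s\gamma_\mu P_Lc)(\bar u\gamma^\mu P_Ld)$ and $(\bar u\gamma_\mu P_Lc)(\bar s\gamma^\mu P_Ld)$ in the weak Hamiltonian. A spectator flavour $q$ contributes $\langle\mathcal T_q\rangle/2M_H$ to the width of a hadron $H$. As in [3,10], the dimension-six operators are those of full QCD,

$$Q=(\bar c\gamma_\mu P_Lq)(\bar q\gamma^\mu P_Lc),\qquad Q_S=(\bar cP_Lq)(\bar qP_Rc),$$

together with their octet partners $T$ and $T_S$, which have $t^a$ in both brackets. Throughout, $m$ is the $\overline{\rm MS}$ charm mass, $\delta m=m_{\rm pole}-m$, and the spectator is massless.

At tree level the two weak vertices are joined by a loop carrying momentum $p$, and

$$\mathcal T=F(p^2)\,(aQ+bT)+m^2G(p^2)\,(aQ_S+bT_S).\tag{1}$$

The dimension-six term is obtained at $p^2=m^2$. We set $\eta=+1$ if the loop contains a particle and an antiparticle, and $\eta=-1$ if it contains two quarks.

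For Cabibbo-favoured charm decay with massless loop particles one has [7,9]

$$\mathcal T_d=\kappa\,p^2(a_dQ+b_dT),\qquad
\mathcal T_{u,s}=\frac{\kappa}{3}\left[m^2(aQ_S+bT_S)-p^2(aQ+bT)\right],\tag{2}$$

where $\kappa=2G_F^2|V_{cs}V_{ud}|^2/\pi$ and

$$a_d=\tfrac13(C_1^2+C_2^2)+2C_1C_2,\qquad b_d=2(C_1^2+C_2^2),$$

$$a_u=\tfrac13C_1^2+2C_1C_2+3C_2^2,\qquad b_u=2C_1^2 .$$

The pair $(a_s,b_s)$ follows from $(a_u,b_u)$ by $C_1\leftrightarrow C_2$. Each light lepton adds one unit to $a_s$, if $|V_{ud}|\simeq1$. The sign is $\eta=-1$ for $d$ and $\eta=+1$ for $u$ and $s$.

The dimension-seven operators needed here measure the energy of the light field. For any of the four operators $O$, let $E_O$ be obtained by the replacement $\bar q\to iv\!\cdot\!D\,\bar q$, with $v$ the hadron velocity and a static charm field. Up to sign and normalisation these are the operators $P_{1,2}$ of [3].

In the large-$\beta_0$ approximation the gluon line of each NLO diagram is dressed with a chain of fermion bubbles, and the flavour factor is completed to $\beta_0=11-2n_f/3$. The resulting series is $\alpha_s\sum_n(\beta_0\alpha_s/4\pi)^nB^{(n)}(0)$. If $\alpha_s\,c(\lambda)$ is the NLO correction computed with a gluon mass $\lambda$, then [15]

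$$B(u)=-\frac{\sin\pi u}{\pi}\int_0^\infty\frac{d\lambda^2}{\lambda^2}\left(\frac{\mu^2e^{5/3}}{\lambda^2}\right)^{u}c(\lambda),\tag{3}$$

up to $\overline{\rm MS}$ subtraction terms, which are regular for $u>0$. The pole nearest the origin, at $u=1/2$, is thus fixed by the term of $c(\lambda)$ linear in $\lambda$. For the pole mass this term is [4,5]

$$\delta m=\frac{C_Fg^2}{2}\,I=-\frac{C_F\alpha_s}{2}\lambda,\qquad
I=\int\!\frac{d^3k}{(2\pi)^3}\frac1{\mathbf k^2+\lambda^2}=-\frac{\lambda}{4\pi}.\tag{4}$$

It therefore suffices to express the linear term of the spectator coefficients as a multiple of (4).

## The first determination of the spectator renormalon

The matching is done with on-shell charm quarks and light quarks of zero momentum.

**Reduction to one operator.** Terms non-analytic in $\lambda^2$ come from gluon momenta of order $\lambda$. The absorptive part of the loop is analytic around $p^2=m^2$, so it can be expanded in the soft momenta and fields; this is the usual operator expansion. A region in which one loop quark is also soft leaves a single off-shell hard propagator and has no absorptive part.

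The soft contribution of the dimension-six operators is the same on both sides of the matching and cancels. That of an operator of dimension $6+n$ scales as $\lambda^n$. The linear term is therefore the tree-level dimension-seven coefficient times a one-loop soft matrix element.

To this order the soft field enters the two loop propagators only through Wilson lines along the same straight path, since a field strength would give dimension eight. Hence $p$ becomes the covariant momentum $iD$ of the quark pair at one weak vertex. That pair is $\bar qc$ for $\eta=+1$ and $qc$ for $\eta=-1$.

For $\eta=+1$ the loop also contains the tensor $p^\mu p^\nu$. For any colour indices the equations of motion give

$$iD_\mu(\bar q_i\gamma^\mu P_Lc_j)=m\,\bar q_iP_Rc_j ,$$

so this tensor produces the factor $m^2$ and the scalar operators in (1), with no remainder. The mass here is the one in the Lagrangian, which has no soft contribution.

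What is left is the dependence on $p^2$. After the phase $e^{-imv\cdot x}$ is removed,

$$p^2=m^2+2m\,iv\!\cdot\!D+\dots$$

On the charm field $iv\cdot D$ vanishes at this order by the equation of motion. In diagrams, the soft shift (4) of the on-shell energy cancels against the gluon contained in the derivative. On $\bar q$ the derivative gives $E_O$. On $q$ it gives $-E_O^\dagger$, which has the forward matrix element of $-E_O$. Thus

$$p^2\,O\;\to\;m^2O+2\eta\,m\,E_O.\tag{5}$$

**The linear term of $E_O$.** Write $iv\cdot D\,\bar q=iv\cdot\partial\,\bar q-g\,\bar q\,t^a\,v\cdot A^a$ and use Feynman gauge. The one-loop diagrams fall into three classes.

1. The gluon is emitted by an ordinary vertex. The derivative gives either zero or a factor $v\cdot k$, which cancels the static propagator if one is present. The remaining integrand is odd in $k$ and integrates to zero.

2. The gluon comes from the derivative and ends on a light line. The integrand is again odd in $k$.

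3. The gluon comes from the derivative and ends on the incoming or outgoing charm line.

Only the third class contributes. The incoming line is the Wilson line $ig\int_{-\infty}^0dt\,v\cdot A^bt^b$, and the outgoing line is its counterpart from $0$ to $\infty$. The gluon propagator is even in $t$ and satisfies $\int_{-\infty}^{\infty}dt\,D_{00}(t)=iI$. Each line therefore gives

$$(-g)(ig)\,\frac{iI}{2}=\frac{g^2I}{2}=\frac{\delta m}{C_F},\tag{6}$$

with one $t^a$ inserted next to $\bar q$ and another next to $c$ or $\bar c$. The Dirac structure is untouched. A longitudinal term in the gluon propagator would cancel the static propagator and add no linear term, so (6) is gauge independent.

**Colour.** For a singlet operator the two insertions give

$$1\otimes t^at^a+t^a\otimes t^a=C_F\,1\otimes1+t^a\otimes t^a .$$

For an octet operator they give

$$t^b\otimes t^at^bt^a+t^at^b\otimes t^at^b=\frac{C_F}{2N_c}\,1\otimes1-\frac{3}{2N_c}\,t^a\otimes t^a .$$

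The linear term of $E_O$ is thus $\delta m\,ZO$, where for three colours

$$ZQ=Q+\tfrac34T,\qquad ZT=\tfrac16Q-\tfrac38T,\tag{7}$$

and $Z$ acts in the same way on $Q_S$ and $T_S$.

Combining (1), (5) and (7), the $u=1/2$ singularity of the dimension-six series is that of

$$\boxed{\;\delta\mathcal T=2\eta\,m\,\delta m\left[F'(m^2)\,Z(aQ+bT)+m^2G'(m^2)\,Z(aQ_S+bT_S)\right].\;}\tag{8}$$

The derivation allows short-distance masses in the loop, so (8) also applies to beauty hadrons. The calculation is finite and four-dimensional, and does not depend on the choice of evanescent operators.

For charm, (2) gives

$$\delta\mathcal T_q=-2w_q\,m\,\delta m\,(a'_qQ+b'_qT),\qquad w_d=\kappa,\quad w_{u,s}=\kappa/3,\tag{9}$$

with $a'=a+b/6$ and $b'=3a/4-3b/8$. Explicitly,

$$a_d'=\tfrac23(C_1^2+C_2^2)+2C_1C_2,\qquad b_d'=-\tfrac12(C_1^2+C_2^2)+\tfrac32C_1C_2,$$

$$a_u'=\tfrac23C_1^2+2C_1C_2+3C_2^2,\qquad b_u'=-\tfrac12C_1^2+\tfrac32C_1C_2+\tfrac94C_2^2 .$$

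If $\delta m=\sum_nr_n\alpha_s^{n+1}$, the leading large-$n$ form of the $\alpha_s^{n+1}$ coefficient is (9) with $\delta m\to r_n$.

**No choice of mass removes the singularity.** Re-expanding in the mass $m+\xi\,\delta m$ adds $-2\xi(\delta m/m)\mathcal T_q$ to (9). Short-distance masses have $\xi=0$ and the pole mass has $\xi=1$. For $q=u,s$ the coefficients of $Q_S$ and $T_S$ are free of the renormalon only if $\xi=0$. Those of $Q$ and $T$ would then require $Z(aQ+bT)=0$, which is impossible because $\det Z=-1/2$.

**The subtraction.** Let $m_X(\nu)$ be a short-distance mass with cutoff $\nu$, and put $\delta_X(\nu)=m_{\rm pole}-m_X(\nu)$. For the kinetic mass, for instance, $\delta_X=\frac43C_F\alpha_s\nu/\pi+\dots$ at first order in $\nu$ [16]. Denote the dimension-six series by $\mathcal T_q^{(6)}$ and define

$$E_O(\nu)=E_O+\delta_X(\nu)\,ZO,\qquad
\mathcal T_q^{(6)}(\nu)=\mathcal T_q^{(6)}+2w_q\,m\,\delta_X(\nu)\,(a_q'Q+b_q'T).\tag{10}$$

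By (2) and (5) the dimension-seven term is $-2w_qm(a_qE_Q+b_qE_T)$, so the sum of the two dimensions is unchanged. Since $\delta_X$ has the same $u=1/2$ pole as $\delta m$, the series $\mathcal T_q^{(6)}(\nu)$ has none. The opposite ultraviolet ambiguity of $E_O$ cancels in $E_O(\nu)$.

The series $\delta_X$ is known to the required order. Equation (10) can therefore be applied to the NNLO coefficients of [10] without any further loop calculation.

## 4. An all-orders test in the semileptonic channel

For massless leptons the entire Borel transform can be found in full QCD, without expanding in $1/m$. The transition operator is normalised to $m^2Q_S-p^2Q$ at tree level.

Gluons that stay on one side of the lepton loop correct the weak current and cancel in the matching. By the Ward identity the singlet part is then $m^2Q_S-m_{\rm pole}^2Q$. Its renormalon, $-2m\,\delta m\,Q$, confirms the first entry of (7).

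Gluons that span the loop produce octet operators. Set $m=1$, let the gluon momentum be $k=(\omega,\mathbf k)$, and define

$$K=-k^2,\qquad \Delta=2\omega+K,\qquad p^2=1-\Delta .$$

In two-component notation the emission factors from the charm line are

$$h_V^\alpha=-\frac{2v^\alpha-(k\cdot\sigma)\bar\sigma^\alpha}{\Delta},\qquad
h_S^\alpha=-\frac{2v^\alpha-(k\cdot\bar\sigma)\sigma^\alpha}{\Delta},$$

for the vector and the scalar current. The factor from the light line is $l^\alpha=-\bar\sigma^\alpha(k\cdot\sigma)/K$.

As matrices on the charm and light spins, $Q=-4\Pi_0$ and $Q_S=\Pi_1-\Pi_0$, where $\Pi_{0}$ and $\Pi_1$ project on total spin 0 and 1. The four diagrams sum to

$$N=h^\dagger Oh+lOl^\dagger+h^\dagger lO+Ohl^\dagger ,$$

with the index $\alpha$ contracted. We average over the direction of $\mathbf k$ and use

$$\sigma^i\Pi_0\sigma^i=\Pi_1,\qquad \sigma^i\Pi_1\sigma^i=3\Pi_0+2\Pi_1,\qquad
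\bar\sigma^\alpha\otimes\bar\sigma_\alpha=4\Pi_0,\qquad \sigma^\alpha\otimes\bar\sigma_\alpha=2(\Pi_1-\Pi_0).$$

With $e=\omega^2+\mathbf k^2/3$ and $R=4\omega^2\Pi_0+\frac43\mathbf k^2\Pi_1$, the results for $O=Q$ and $O=Q_S$ are

$$N_V=\frac{(4-4\omega-K)Q+4e\Pi_1}{\Delta^2}+\frac{-KQ+4e\Pi_1}{K^2}+\frac{(4\omega+8K)Q}{K\Delta},$$

$$N_S=\frac{(4-4\omega)Q_S-R}{\Delta^2}-\frac{R}{K^2}+\frac{4\left[\omega Q_S-(\omega^2+\mathbf k^2)\Pi_0-(\omega^2-\mathbf k^2/3)\Pi_1\right]}{K\Delta}.$$

Eliminating $\omega$ and restoring the colour factor $t^a\otimes t^a$ gives

$$N_V=\left(w+\frac6\Delta-f\right)T+4f\,T_S,\qquad N_S=(w-\tilde f)\,T_S+\tilde f\,T,\tag{11}$$

where

$$w=\frac4{\Delta^2}+\frac{(\Delta-K)^2}{K\Delta^2},\quad
e=\frac{(\Delta-K)^2+K}{3},\quad
f=\frac e{\Delta^2}+\frac e{K^2},\quad
\tilde f=f+\frac{2e}{K\Delta}.$$

The full amplitude is the cut through the leptons and the line of momentum $k$. From it the uncut one-loop matrix element of the operators must be subtracted. Calling these two integrations $\mathcal C$ and $\mathcal L$, we obtain

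$$B(u)=-\frac{(\mu^2e^{5/3})^u}{4\pi}\Big\{\mathcal C\big[N_S-(1-\Delta)N_V\big]-\mathcal L\big[N_S-N_V\big]\Big\},\tag{12}$$

where $e^{5/3}$ is the scheme constant of (3).

Every term in (11) is a monomial $K^{-i}\Delta^{-j}$. With $x=1+u+i$, the standard on-shell integral is

$$\mathcal L[K^{-i}\Delta^{-j}]=\frac{\Gamma(x+j-2)\,\Gamma(4-2x-j)}{\Gamma(j)\,\Gamma(4-x-j)} .\tag{13}$$

For the cut we use (3) and parametrise the phase space by $p^2=yz$ and $\lambda^2=(1-y)(1-z)$. Expanding in $yz$ and integrating term by term gives

$$\begin{aligned}
\mathcal C[K^{-i}\Delta^{-j}]&=\frac{\sin\pi x}{2\pi}\int_0^1\!\!\int_0^1\frac{(y-z)^2\,dy\,dz}{[(1-y)(1-z)]^x\,(1-yz)^j}\\
&=\frac{\Gamma(2-x)}{\Gamma(x)}\sum_{n=0}^\infty\frac{(j)_n\,(n+1)!}{\Gamma(n+3-x)\,\Gamma(n+4-x)},
\end{aligned}\tag{14}$$

with $(j)_n$ the rising factorial. Both formulae are understood by analytic continuation in $x$. Equations (11)–(14) give the octet coefficients to all orders in $\beta_0\alpha_s$, up to the scheme-dependent subtraction terms.

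At $u=0$ the infrared poles cancel, leaving $B\to-6T/(4\pi u)$. This corresponds to $dQ/d\ln\mu=-12(\alpha_s/4\pi)T$. For $\langle T\rangle=-\frac23\langle Q\rangle$ and three flavours it reproduces the evolution $\alpha_s^{-4/9}$ quoted in [3].

At $u=1/2$ only the monomials $\Delta^{-1}$ and $\Delta^{-2}$ are singular. The summand of (14) behaves at large $n$ as

- $n^{2x-4}$ for $j=1$;
- $(n+2)^{2x-3}\left[1-(1-x)^2/(n+2)+\dots\right]$ for $j=2$.

The poles of $\mathcal C$ are therefore $2/(1-2u)$ and $-1/[2(1-2u)]$. Equation (13) has exactly the same poles, so $N_S-N_V$ drops out of (12). The only singular term that remains is $4T/\Delta$ in $\Delta N_V$, and

$$B(u)\to-\frac{2\,\mu e^{5/6}}{\pi(1-2u)}\,T .$$

By (3) and (4), the corresponding pole of $\delta m$ is $C_F\,\mu e^{5/6}/[\pi(1-2u)]$. The octet renormalon is thus $-2m\,\delta m\,T/C_F=-2m\,\delta m\cdot\frac34T$, in agreement with (7) and (8).

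## 5. The hierarchy

The size of the effect can be illustrated with valence matrix elements. This section is an estimate, and the results above do not depend on it.

We take $C_1=1.2$, $C_2=-0.4$ and $m=1.27$ GeV, keep only Cabibbo-favoured terms, and assume flavour symmetry.

- For mesons, $\langle Q\rangle=\langle Q_S\rangle=f_D^2M_D^2/4$ and the octet matrix elements vanish. The natural unit is $U=\kappa m^2f_D^2M_D/8\simeq2.0$ ps$^{-1}$.
- For baryons, each octet matrix element is $-2/3$ of its singlet partner. The pair $(\langle Q\rangle,\langle Q_S\rangle)/2M_H$ equals $(-\ell,\ell/2)$ for each spectator in the antitriplet, and $(-6\ell,-\ell)$ for the $\Omega_c^0$. The unit is $U=\kappa m^2\ell$.

Equations (2) and (9) then give table 3.

**Table 3.** Dimension-six spectator widths and their renormalons, with two light leptons included.

| Hadron | Tree level, in units of $U$ | Renormalon, in units of $U\,\delta m/m$ |
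|---|---:|---:|
| $D^+$ | $-0.43$ | $-0.21$ |
| $D^0$ | $0$ | $-0.32$ |
| $D_s^+$ | $0$ | $-3.64$ |
| $\Lambda_c^+$ | $1.60$ | $3.04$ |
| $\Xi_c^+$ | $1.64$ | $2.69$ |
| $\Xi_c^0$ | $5.16$ | $4.13$ |
| $\Omega_c^0$ | $8.67$ | $11.36$ |

The $D^+$–$D^0$ difference is almost unaffected. An ambiguity of 100 MeV in $\delta m$ moves it by 0.02 ps$^{-1}$, against a measured 1.47 ps$^{-1}$. The cancellation is accidental, and an octet matrix element one tenth of the singlet one would add about 0.04 ps$^{-1}$. The large $D_s^+$ entry is almost entirely the factorisable term, which cancels against the binding energy $M_H-m_{\rm pole}$ in $\langle E_Q\rangle$.

The baryons behave differently. Normalising the tree-level column to the measured $\Xi_c^0$–$\Lambda_c^+$ or $\Xi_c^0$–$\Xi_c^+$ difference gives $U\simeq0.5$ or $1.25$ ps$^{-1}$. Each 100 MeV in $\delta m$ then shifts $\Gamma(\Omega_c^0)-\Gamma(\Lambda_c^+)$ by 0.3–0.8 ps$^{-1}$. The measured gap is 1.3 ps$^{-1}$. A statement about how dimensions six and seven share the $\Omega_c^0$ width thus needs a specified cutoff $\nu$.

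Equation (10) also constrains models of the dimension-seven matrix elements, since

$$\frac{d\langle E_T(\nu)\rangle}{d\nu}=\frac{d\delta_X}{d\nu}\left\langle\tfrac16Q-\tfrac38T\right\rangle .$$

The vacuum-insertion value $\langle E_T\rangle=0$ therefore cannot hold over a range of cutoffs. Imposing it at two cutoffs whose $\delta_X$ differ by 100 MeV changes the $D^+$ width by 0.17 ps$^{-1}$ through this term alone.

## 6. Conclusions

The leading renormalon of the connected spectator coefficients is given, in the large-$\beta_0$ approximation, by (7) and (8). It is present for every choice of the charm mass and is removed by the subtraction (10). In the semileptonic channel the full Borel transform (12) provides an independent check.

Two things remain open. The residue has not been determined beyond the large-$\beta_0$ approximation, and the matrix elements $\langle E_O(\nu)\rangle$ have not been computed. The present result therefore does not by itself reduce the numerical error on any lifetime. It removes the leading obstruction to improving the predictions order by order, and it defines the dimension-seven quantities that a lattice or sum-rule calculation should supply. The valence estimate indicates that this matters most for the $\Omega_c^0$.
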